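\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\TS}{\overline{\operatorname{Sym}}{}}
\newcommand{\spin}{\operatorname{spin}}
\newcommand{\sd}{\Sigma_d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\numberwithin{equation}{subsection}

\begin{document}
\title[Nonvanishing of Specht module cohomology]
{\bf Nonvanishing and growth of the cohomology of Specht modules for the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

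\begin{abstract}
Formulas for the cohomology $\HH^i(\sd,S^\lambda)$ of an arbitrary Specht module are available only in the lowest degrees, where it is usually zero. We prove, for every prime and every partition, that $S^\lambda$ has nonzero cohomology if and only if it lies in the principal block. In that case the Krull dimension of $\HH^*(\sd,S^\lambda)$ is at least a quarter of the $p$-rank of $\sd$, and a criterion on ribbon tableaux forces it to equal the $p$-rank. The proof combines the grading on the Hecke algebra at a root of unity with a congruence of Brauer. For $p$ odd and $d<p^2$ we then find the first nonzero cohomology group of every Specht module in the principal block. It is one-dimensional, and its degree is read off from the $p$-quotient.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $G$ be a finite group and let $k$ be an algebraically closed field of characteristic $p>0$. An indecomposable $kG$-module outside the principal block has no cohomology in any degree. The converse is false. Benson \cite{Ben} showed that the principal block contains nonprojective modules without cohomology as soon as some element of order $p$ has a centralizer which is not $p$-nilpotent. So the question of which modules have cohomology must be settled family by family. For instance, Linnell and Stammbach \cite{LS} proved that all simple modules in the principal block of a $p$-constrained group do.

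For the symmetric group $\sd$, Cohen, Hemmer and Nakano \cite{CHN} settled the question for Young modules, and found that many Young modules in the principal block have no cohomology. This paper settles it for Specht modules, where the answer turns out to be the opposite.

\subsection{}
Write $S^\lambda$ for the Specht module labelled by $\lambda\vdash d$, and $S_\lambda$ for its dual. James \cite[24.4]{Jam} computed $\HH^0(\sd,S^\lambda)$. For odd $p$, Hemmer \cite{Hem} proved two stability theorems for $\HH^1(\sd,S^\lambda)$ and asked when this group is nonzero. That was answered by Donkin and Geranios \cite{DG}. Both papers pass to the general linear group through a comparison theorem of Kleshchev and Nakano \cite{KN}, which applies in degrees at most $2p-4$. In low degrees two-part partitions can also be handled by calculations for $GL_2$, see \cite{CP}.

Results in a bounded range of degrees cannot show that every Specht module in the principal block has cohomology, since the cohomology may begin very late (see Example \ref{exm:f}). To our knowledge neither this question, nor the degree in which the cohomology begins, has been determined before.

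\subsection{}
Write $d=pw+r$ with $0\le r<p$. Then $w$ is the $p$-rank of $\sd$, and $S^\lambda$ lies in the principal block when $\lambda$ has $p$-core $(r)$. Our main result, Theorem \ref{thm:main}, holds for all $p$ and $\lambda$. It says that
$$\HH^*(\sd,S^\lambda)\neq 0\quad\Longleftrightarrow\quad \lambda\text{ has $p$-core }(r),$$
and likewise for $S_\lambda$. The cohomology is then large. Its Krull dimension, which cannot exceed $w$, is at least $\frac{p-2}{p-1}w$ for odd $p$ and at least $w/4$ for $p=2$. It equals $w$ unless the spin statistic on standard $p$-ribbon tableaux of shape $\lambda$ is equidistributed modulo $p$.

The idea is to treat the number $\frac1{d!}\sum_g\chi^\lambda(g)$, summed over the $p$-regular elements, as an Euler characteristic of $\HH^*(\sd,S^\lambda)$. Brauer showed that this number is nonzero in the principal block. The alternating sum of dimensions diverges, but after deforming $k\sd$ to a Hecke algebra we can refine it to a rational function of a variable $q$. The power of $p$ in the denominator of its value at $q=1$ then forces poles at roots of unity, and poles force growth.

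That argument does not say where the cohomology is. Our second result, Theorem \ref{thm:first}, supplies this when $p$ is odd and the Sylow $p$-subgroups are abelian, that is, when $d<p^2$. We attach to each $\lambda$ in the principal block an explicit integer $f(\lambda)$ such that
$$\HH^i(\sd,S^\lambda)=0\ \text{ for } i<f(\lambda),\qquad \HH^{f(\lambda)}(\sd,S^\lambda)\cong k.$$
There is no restriction on the degree. For these $d$, James' theorem describes the case $f(\lambda)=0$. We do not compute the groups beyond degree $f(\lambda)$, although we bound all their dimensions.

\section{Notation and preliminaries}
\subsection{The abacus}\label{ss:abacus}
Given a partition $\lambda$, place a bead at each of the integers $\lambda_i-i+1$ for $i\geq1$. The residue classes modulo $p$ are the \emph{runners}, numbered $0,\dots,p-1$. A \emph{move at $x$} takes a bead from $x$ to an empty position $x+p$. It adds a rim $p$-hook whose leg length is the number of beads strictly between $x$ and $x+p$. The \emph{spin} of a sequence of moves is the sum of their leg lengths. (This is twice the spin of \cite{LLT2}.)

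The partition $\lambda$ is obtained from its $p$-core by a number of moves called its \emph{weight}. Its \emph{$p$-quotient} $(\lambda^{(0)},\dots,\lambda^{(p-1)})$ records that the $i$th largest bead on runner $c$ is moved $\lambda^{(c)}_i$ times. The node $u=(i,j)$ of $\lambda^{(c)}$ stands for the $j$th move of this bead, and we write $x(u)$ for the position at which that move is made. Thus $x$ increases by $p$ along a row and decreases by $p$ down a column.

The sequences of moves from the core to $\lambda$ are the standard ribbon tableaux of shape $\lambda$. They correspond to the \emph{standard orderings} of the nodes of the quotient, meaning the total orders which increase along rows and down columns. Suppose $\lambda$ can be reached from $\mu$ by moves, and call the nodes in the quotient of $\lambda$ but not in that of $\mu$ the quotient of $\lambda/\mu$. The moves can be made at increasing positions exactly when no two of these nodes share a column. They can be made at decreasing positions exactly when no two share a row.

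Call $(u,v)$ a \emph{close pair} if $0<x(v)-x(u)<p$. A close pair is an \emph{inversion} of an ordering if $v$ precedes $u$. The following is well known, see \cite{HHLRU}.

\begin{lem}\label{lem:inv}
The spin plus twice the number of inversions is the same for all standard orderings. In particular the parity of the spin of a sequence of moves from $\mu$ to $\lambda$ depends only on $\mu$ and $\lambda$.
\end{lem}
\begin{proof}
Any two standard orderings are connected by exchanges of consecutive incomparable nodes $u,v$, say with $x(u)<x(v)$. If the pair is not close, neither leg length changes. If it is close, each of the two beads passes the other when $u$ comes first, and neither does when $v$ comes first.
\end{proof}

Say $\lambda$ is \emph{balanced} if $\lfloor\spin/2\rfloor$ takes each value modulo $p$ equally often on the standard orderings. Equivalently, $\sum\xi^{\spin}=0$ when $\xi^2$ is a primitive complex $p$th root of unity. Conjugation replaces each leg length $h$ by $p-1-h$, so $\lambda$ is balanced if and only if its conjugate $\lambda'$ is.

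\subsection{Rates of growth}
For a graded vector space $E^*$, let $\gamma(E^*)$ be the least integer $c\ge0$ with $\sum_{i\le n}\dim E^i=O(n^c)$. For a finite-dimensional $k\sd$-module $M$, the number $\gamma(\HH^*(\sd,M))$ is the Krull dimension of $\HH^*(\sd,M)$ as a module over the cohomology ring. By Quillen's dimension theorem it is at most $\lfloor d/p\rfloor$. We write $v_p$ for the $p$-adic valuation.

\subsection{Polynomial functors}
Sections \ref{sec:twists} and \ref{sec:first} use strict polynomial functors over $k$. Those of degree $d$ form a category equivalent to that of modules for the Schur algebra $S(n,d)$, $n\ge d$ \cite{FS}. An $\Ext$ without a subscript is taken in this category. Let $I$ be the identity functor, $F^{(1)}$ the Frobenius twist of $F$, and $L(\lambda)$ the simple functor of highest weight $\lambda$. Let $\nabla(\lambda/\mu)$ be the skew Schur functor, labelled so that $\nabla(d)=\Sym^d$. Put
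$$P(F,\lambda/\mu)=\sum_i\dim\Ext^i(F,\nabla(\lambda/\mu))\,t^i.$$

\begin{prop}\label{prop:standard}
Let $F,F_1,F_2,Y$ be homogeneous functors.
\begin{itemize}
\item[(a)] \cite[\S1]{FFSS} The group $\Ext^*(F_1\otimes F_2,Y)$ is isomorphic to the $\Ext$ group of bifunctors from $F_1(V)\otimes F_2(W)$ to $Y(V\oplus W)$, and similarly with the two arguments exchanged. The K\"unneth formula holds for bifunctors.
\item[(b)] \cite[II.4.11]{ABW} The bifunctor $\nabla(\lambda/\mu)(V\oplus W)$ has a filtration with sections $\nabla(\nu/\mu)(V)\otimes\nabla(\lambda/\nu)(W)$ for $\mu\subseteq\nu\subseteq\lambda$.
\item[(c)] \cite{Kou} The functor $\nabla(\lambda/\mu)$ has a filtration by functors $\nabla(\nu)$, with Littlewood--Richardson multiplicities and with less dominant $\nu$ lower down.
\item[(d)] \cite[II.4, II.6]{Jan} The sum $\sum(-1)^i\dim\Ext^i(F,Y)$ is the Hall inner product of the characters of $F$ and $Y$. If $P(L(\tau),\mu)\ne0$ then $\mu\unlhd\tau$ and the two have the same $p$-core. Also $P(L(\tau),\tau)=1$.
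\end{itemize}
\end{prop}

Parts (a) and (b) give the coefficientwise inequality
\begin{equation}\label{eq:product}
P(F_1\otimes F_2,\lambda/\mu)\le\sum_\nu P(F_1,\nu/\mu)\,P(F_2,\lambda/\nu).
\end{equation}
Equality holds if all exponents on the right have the same parity, since the connecting maps then vanish.

\section{Hecke algebras and Euler characteristics}
\subsection{}
In this section and the next $p$ is any prime. Let $\zeta\in\mathbb C$ be a primitive $p$th root of unity. Let $\cO$ be the localization of $\mathbb Z[\zeta]$ at $(1-\zeta)$, a discrete valuation ring with residue field $\mathbb F_p$. The Hecke algebra $\cH_\cO$ of $\sd$ with parameter $\zeta$ satisfies $\cH_\cO\otimes k\cong k\sd$. The Specht modules of Dipper and James \cite{DJ} and their duals are $\cO$-free, and they reduce to $S^\lambda$ and $S_\lambda$. Extending scalars to $\mathbb C$ instead, we get an algebra $\cH$ and modules which we denote by $\mathbf S^\lambda$ and $\mathbf S_\lambda$.

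\begin{lem}\label{lem:semi}
For $\kappa,\lambda\vdash d$ and $i\ge 0$ we have
$$\dim_k\Ext^i_{\sd}(S^\kappa,S_\lambda)\ \ge\ \dim_{\mathbb C}\Ext^i_\cH(\mathbf S^\kappa,\mathbf S_\lambda).$$
\end{lem}
\begin{proof}
Resolve the $\cO$-form of $S^\kappa$ by finitely generated free $\cH_\cO$-modules. The resolution splits over $\cO$, so it stays exact under base change. Taking homomorphisms into the $\cO$-form of $S_\lambda$ gives a complex of finitely generated free $\cO$-modules, whose base changes to $k$ and $\mathbb C$ compute the two sides. The rank of a differential over $k$ is at most its rank over $\mathbb C$.
\end{proof}

\subsection{The grading}
Let $D(q)=(d_{\lambda\mu}(q))$ be the matrix of the canonical basis of Lascoux, Leclerc and Thibon \cite{LLT1}. Its rows are indexed by the partitions of $d$ and its columns by the $p$-regular ones. Put $C(q)=D(q)^{T}D(q)$. We collect what we need about graded Hecke algebras, translated into the labelling of \cite{LLT1}.

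\begin{prop}\cite{BK1,BKW,BK2,HM}\label{prop:graded}
The algebra $\cH$ has a $\mathbb Z$-grading with the following properties.
\begin{itemize}
\item[(a)] The simple modules $\mathbf D^\mu$ and the modules $\mathbf S^\lambda$, $\mathbf S_\lambda$ have graded lifts with graded multiplicities $[\mathbf S^\lambda:\mathbf D^\mu]_q=d_{\lambda\mu}(q)$ and $[\mathbf S_\lambda:\mathbf D^\mu]_q=d_{\lambda\mu}(q^{-1})$.
\item[(b)] We have $d_{\mu\mu}(q)=1$, and $d_{\lambda\mu}(q)\in q\mathbb N[q]$ for $\lambda\ne\mu$.
\item[(c)] The projective cover $\mathbf P^\mu$ of $\mathbf D^\mu$ satisfies $[\mathbf P^\mu:\mathbf D^\nu]_q=C(q)_{\mu\nu}$.
\end{itemize}
\end{prop}

By (b), $C(0)$ is the identity matrix. So the entries of
$$\Pi(q)=D(q)\,C(q)^{-1}D(q)^T$$
are rational functions with power series expansions in $\mathbb Z[[q]]$. These entries are our Euler characteristics.

\begin{prop}\label{prop:euler}
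Every pole of $\Pi_{\kappa\lambda}(q)$ on the unit circle has order at most $\gamma(\Ext^*_{\sd}(S^\kappa,S_\lambda))$.
\end{prop}
\begin{proof}
Take a minimal graded projective resolution of $\mathbf S^\kappa$. Let $a_i(q)$ be the row vector of graded multiplicities of the $\mathbf P^\mu$ in its $i$th term. By Proposition \ref{prop:graded}, the composition factors of $\mathbf S^\kappa$ have nonnegative shifts, and those of the radical of each $\mathbf P^\mu$ have positive shifts. Hence $a_i(q)$ has entries in $q^i\mathbb N[q]$. Counting composition factors, one shift at a time, shows that $\sum_i(-1)^ia_i(q)C(q)$ is row $\kappa$ of $D(q)$.

The space of homomorphisms from $\mathbf P^\mu$, shifted by $m$, to $\mathbf S_\lambda$ has graded dimension $q^{-m}d_{\lambda\mu}(q^{-1})$. Let $e_i(q^{-1})$ be the graded dimension of $\Ext^i_\cH(\mathbf S^\kappa,\mathbf S_\lambda)$. Then $e_i(q)\in q^i\mathbb N[q]$, and
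$$\sum_i(-1)^ie_i(q)=\sum_{i,\mu}(-1)^ia_i(q)_\mu\, d_{\lambda\mu}(q)=\Pi_{\kappa\lambda}(q).$$
Let $\gamma$ be the rate of growth in the statement. For $|q|<1$, Lemma \ref{lem:semi} gives
$$|\Pi_{\kappa\lambda}(q)|\le\sum_i\dim\Ext^i_{\sd}(S^\kappa,S_\lambda)\,|q|^i=O\big((1-|q|)^{-\gamma}\big).$$
Now let $q$ approach the pole along a radius.
\end{proof}

\subsection{Locating the poles}
The Fock space is the $\mathbb Q(q)$-vector space with basis $|\lambda\rangle$ indexed by all partitions. Give it the bilinear form for which this basis is orthonormal. It carries the following action of a Heisenberg algebra.

\begin{prop}\cite{KMS,LLT2,LT}\label{prop:heis}
There are operators $B_n$ $(0\ne n\in\mathbb Z)$ with matrix entries in $\mathbb Z[q,q^{-1}]$ such that the following hold.
\begin{itemize}
\item[(a)] For $n>0$ the operator $B_n$ preserves the core, lowers the weight by $n$, and is adjoint to $B_{-n}$. The operator $B_1$ removes one rim $p$-hook in all possible ways, with coefficient $(-q)^{-h}$ for leg length $h$.
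\item[(b)] For $n>0$ we have $[B_n,B_{-n}]=\beta_n:=n(1+q^{-2n}+\dots+q^{-2(p-1)n})$. If $m+n\ne0$ then $B_m$ and $B_n$ commute.
\item[(c)] The vectors $\sum_\lambda d_{\lambda\mu}(q)|\lambda\rangle$, for $\mu$ $p$-regular, form a basis of $\bigcap_{n>0}\ker B_n$.
\end{itemize}
\end{prop}

\begin{lem}\label{lem:poles}
Let $\kappa,\lambda\vdash d$ have the same core and weight $w$.
\begin{itemize}
\item[(a)] All poles of $\Pi_{\kappa\lambda}(q)$ in $\mathbb C$ are roots of unity other than $\pm1$.
\item[(b)] If $\xi^2$ has order $p^{s+1}$, the pole at $\xi$ has order at most $\lfloor w/p^s\rfloor$.
\item[(c)] If $\xi^2$ has order $p$ and neither $\kappa$ nor $\lambda$ is balanced, the pole at $\xi$ has order exactly $w$.
\end{itemize}
\end{lem}
\begin{proof}
By Proposition \ref{prop:heis}(c), $\Pi(q)$ is the matrix, on partitions of $d$, of the orthogonal projection onto $\bigcap_{n>0}\ker B_n$. This projection equals
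\begin{equation}\label{eq:proj}
\prod_{n\ge1}\ \sum_{m_n\ge0}\frac{(-1)^{m_n}}{m_n!\,\beta_n^{m_n}}B_{-n}^{m_n}B_n^{m_n}.
\end{equation}
Indeed \eqref{eq:proj} is self-adjoint and fixes the joint kernel pointwise, and the relation $B_nB_{-n}^m=B_{-n}^mB_n+m\beta_nB_{-n}^{m-1}$ shows that its image lies in the joint kernel.

Only the terms with $\sum nm_n\le w$ act nontrivially on $|\lambda\rangle$. The zeros of $\beta_n$ are simple, and they are the $\xi$ for which $\xi^{2n}$ has order $p$. This gives (a). In the situation of (b), $\beta_n(\xi)=0$ forces $p^s\mid n$, which gives the bound. In the situation of (c), only the term with $m_1=w$ can have a pole of order $w$. Its numerator is a nonzero constant times $\langle B_1^w\kappa,B_1^w\lambda\rangle$. This is the product of the sums $\sum(-q)^{-\spin}$ over the standard orderings for $\kappa$ and for $\lambda$, and neither sum vanishes at $\xi$.
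\end{proof}

\section{Nonvanishing of Specht module cohomology}
\subsection{The value at $q=1$}
Let $\chi^\lambda$ be the ordinary character labelled by $\lambda$, and let $R$ be the set of $p$-regular elements of $\sd$.

\begin{lem}\label{lem:one}
We have $\Pi_{\kappa\lambda}(1)=\frac1{d!}\sum_{g\in R}\chi^\kappa(g)\chi^\lambda(g)$.
\end{lem}
\begin{proof}
The columns of $D(1)$ are linearly independent, so $C(1)$ is invertible and $\Pi(1)$ is the orthogonal projection onto their span. Identify $|\lambda\rangle$ with $\chi^\lambda$. The decomposition matrix of $k\sd$ is $D(1)$ times James' adjustment matrix, which is square and unitriangular \cite[Ch.~6]{Mat}. So the columns of $D(1)$ have the same span as the projective characters of $\sd$. That span is the space of class functions supported on $R$, and the orthogonal projection onto it is multiplication by the indicator function of $R$.
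\end{proof}

The next lemma is due to Brauer and holds for all finite groups, see \cite[Ch.~3]{Nav}. We recall the short argument.

\begin{lem}\label{lem:brauer}
If $\chi^\lambda$ is in the principal block, then $\sum_{g\in R}\chi^\lambda(g)$ is $\chi^\lambda(1)$ times an integer prime to $p$.
\end{lem}
\begin{proof}
The central element $\sum_{g\in R}g$ acts in each ordinary irreducible representation by an integer. In the principal block these integers are all congruent modulo $p$ to the one for the trivial representation, which is $|R|$. Let a Sylow $p$-subgroup $Q$ act on $R$ by conjugation. The centralizer of $Q$ is $Z(Q)\times K$ with $K$ of order prime to $p$, so the set of fixed points is $K$. Hence $|R|\equiv|K|\not\equiv0 \pmod p$.
\end{proof}

\subsection{}
Comparing this value with the poles gives our main result.

\begin{thm}\label{thm:main}
Let $p$ be any prime, let $d=pw+r$ with $0\le r<p$, and let $\lambda\vdash d$. Let $M$ be $S^\lambda$ or $S_\lambda$. Then $\HH^*(\sd,M)\neq0$ if and only if $\lambda$ has $p$-core $(r)$. In that case $\gamma=\gamma(\HH^*(\sd,M))$ satisfies:
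\begin{itemize}
\item[(a)] $w-v_p(\dim S^\lambda)\le\gamma\le w$.
\item[(b)] $\gamma\ge\frac{p-2}{p-1}\,w$ if $p$ is odd, and $\gamma\ge w/4$ if $p=2$.
\item[(c)] $\gamma=w$ if $\lambda$ is not balanced.
\end{itemize}
\end{thm}
\begin{proof}
If the core is not $(r)$ then $M$ lies in a nonprincipal block and has no cohomology. So assume the core is $(r)$. If $w=0$ then $M=k$ and all is clear, so assume $w\ge1$.

Since $S^\lambda\otimes\operatorname{sgn}\cong S_{\lambda'}$ \cite[8.15]{Jam}, we have
$$\HH^*(\sd,S_\lambda)=\Ext^*_{\sd}(S^{(d)},S_\lambda),\qquad \HH^*(\sd,S^\lambda)\cong\Ext^*_{\sd}(S^{(1^d)},S_{\lambda'}).$$
Let $\pi(q)$ be $\Pi_{(d),\lambda}(q)$ in the first case and $\Pi_{(1^d),\lambda'}(q)$ in the second. In both cases Lemma \ref{lem:one} gives $\pi(1)=\frac1{d!}\sum_{g\in R}\chi^\lambda(g)$. By Lemma \ref{lem:brauer} this is nonzero, and
\begin{equation}\label{eq:val}
-v_p(\pi(1))=v_p(d!/\dim S^\lambda).
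\end{equation}

Let $\Phi_n$ be the $n$th cyclotomic polynomial, and let $o_n\ge0$ be the order of the pole of $\pi$ at its roots. By Lemma \ref{lem:poles}(a) we have $o_1=o_2=0$, and $\pi\prod_n\Phi_n^{o_n}$ is a polynomial. Its coefficients are integers because $\pi\in\mathbb Z[[q]]$. For $n>1$ the integer $\Phi_n(1)$ equals $p$ if $n$ is a power of $p$, and is prime to $p$ otherwise. Evaluating at $q=1$ we get
$$-v_p(\pi(1))\le\sum_{m\ge1}o_{p^m}.$$
The roots of $\Phi_{p^m}$ have squares of order $p^{s+1}$, where $s=m-1$ for odd $p$, and $s=m-2$ for $p=2$ and $m\ge2$. Proposition \ref{prop:euler} and Lemma \ref{lem:poles}(b) now turn \eqref{eq:val} into
\begin{equation}\label{eq:key}
v_p(d!/\dim S^\lambda)\le\sum_{s\ge0}\min\big(\gamma,\lfloor w/p^s\rfloor\big).
\end{equation}

Since $v_p(d!)=\sum_{s\ge0}\lfloor w/p^s\rfloor$, the right side of \eqref{eq:key} is at most $\gamma+v_p(d!)-w$. This gives the lower bound in (a), and the upper bound was noted in Section 2.2.

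The number $d!/\dim S^\lambda$ is the product of the hook lengths of $\lambda$, and exactly $w$ of these are divisible by $p$. So the left side of \eqref{eq:key} is at least $w$. The right side is at most $\gamma+w/(p-1)$, and for $p=2$ it is at most $2\gamma+w/2$. This gives (b). In particular $\gamma>0$, so the cohomology is nonzero in infinitely many degrees.

Finally $(d)$ and $(1^d)$ each have a single standard ordering, so they are not balanced. Part (c) follows from Lemma \ref{lem:poles}(c) and Proposition \ref{prop:euler}.
\end{proof}

The universal coefficient theorem gives an integral version.

\begin{cor}
Let $p\le d$. Then $\HH^i(\sd,S^\lambda_{\mathbb Z})$ has $p$-torsion for some $i$, and then for infinitely many $i$, if and only if $\chi^\lambda$ is in the principal $p$-block.
\end{cor}

\begin{exm}
Let $p$ be odd and $\lambda=(p^p)$. Then $w=p$ and $v_p(\dim S^\lambda)=1$, so $\gamma\ge p-1$. Lim \cite{Lim} showed that this module has complexity $p-1$, so $\gamma=p-1$. Thus the lower bound in (a) is attained, and the hypothesis in (c) cannot be dropped.
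\end{exm}

\begin{rem}\label{rem:complexity}
Take $\kappa=\lambda$ in Lemma \ref{lem:poles}(c) and Proposition \ref{prop:euler}. We see that in any block, a Specht module whose label is not balanced has complexity equal to its weight, the largest value possible.
\end{rem}

\section{Frobenius twists and rim hooks}\label{sec:twists}
\subsection{}
From now on $p$ is odd. To locate the first cohomology group we need some $\Ext$ groups from twisted functors to skew Schur functors. The use of \eqref{eq:product} and rim hooks for this purpose goes back to Cha\l upnik \cite{Cha}, and Proposition \ref{prop:strips} is a modular counterpart of the ribbon formula of Leclerc and Thibon \cite{LT} for parabolic Kazhdan--Lusztig polynomials. We give direct proofs of what we use.

\begin{lem}\label{lem:ribbon}
Let $\theta$ be a skew diagram with $p$ boxes. Then $P(I^{(1)},\theta)=t^h$ if $\theta$ is a rim hook of leg length $h$, and $P(I^{(1)},\theta)=0$ otherwise.
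\end{lem}
\begin{proof}
As $I^{(1)}=L(p)$ is additive, Proposition \ref{prop:standard}(a) shows that it has no $\Ext$ groups into a tensor product of two functors of positive degree. This handles disconnected $\theta$. Applied to the sequences
$$0\to\nabla(a,1^b)\to\Sym^a\otimes\Lambda^b\to\nabla(a+1,1^{b-1})\to0$$
with $a+b=p$ and $a,b>0$, it also gives $P(I^{(1)},(p-h,1^h))=t^h$. The other partitions of $p$ are $p$-cores and give zero. For connected $\theta$ apply Proposition \ref{prop:standard}(c). No hook partition occurs unless $\theta$ is a rim hook, and then only the hook with the same leg length occurs, with multiplicity one.
\end{proof}

\begin{prop}\label{prop:strips}
Let $j<p$. If $\lambda$ is obtained from $\mu$ by a sequence of $j$ moves at increasing positions, then $P((\Sym^j)^{(1)},\lambda/\mu)=t^{\spin}$ for the spin of this sequence. Otherwise $P((\Sym^j)^{(1)},\lambda/\mu)=0$. The same holds for $(\Lambda^j)^{(1)}$ with decreasing positions.
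\end{prop}
\begin{proof}
Let $\mathsf S_j$ and $\mathsf L_j$ be the matrices with $(\mu,\lambda)$ entries $P((\Sym^j)^{(1)},\lambda/\mu)$ and $P((\Lambda^j)^{(1)},\lambda/\mu)$. Let $\mathsf H_j$ and $\mathsf E_j$ be the matrices of the claimed values. We use induction on $j$. The case $j=0$ is trivial and $j=1$ is Lemma \ref{lem:ribbon}.

Suppose $F$ is a direct summand of a tensor power of $I$, as $\Sym^j$ and $\Lambda^j$ are. By \eqref{eq:product} and Lemma \ref{lem:ribbon}, each exponent in $P(F^{(1)},\lambda/\mu)$ is the spin of a sequence of moves from $\mu$ to $\lambda$. By Lemma \ref{lem:inv} these have one parity. So \eqref{eq:product} is an equality for the twists of such functors, and we obtain
\begin{equation}\label{eq:relations}
\mathsf S_j\mathsf S_1=\mathsf S_1\mathsf S_j,\qquad\sum_{i=0}^j(-1)^i\mathsf S_i\mathsf L_{j-i}=0.
\end{equation}
The second relation holds because the Koszul complex of degree $j<p$ is split exact.

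The matrices $\mathsf H_i$ and $\mathsf E_i$ also satisfy \eqref{eq:relations}. The first relation is the symmetry of the ribbon generating functions \cite[Thm.~6.1]{LLT2}. For the second, note that consecutive moves are never made at the same position. So a sequence which is counted in the sum first increases and then decreases, and it is counted for exactly two consecutive values of $i$.

By induction, $\mathsf Z=\mathsf S_j-\mathsf H_j$ commutes with $\mathsf H_1$ and equals $\pm(\mathsf L_j-\mathsf E_j)$. Proposition \ref{prop:standard}(d) and the plethystic Murnaghan--Nakayama rule \cite[\S4]{LLT2} show that $\mathsf S_j=\mathsf H_j$ and $\mathsf L_j=\mathsf E_j$ at $t=-1$. By parity, $\mathsf S_j$ has its nonzero entries in the same places as $\mathsf H_j$, and likewise for $\mathsf L_j$ and $\mathsf E_j$. Therefore $\mathsf Z_{\mu\lambda}=0$ unless $\lambda$ is reached from $\mu$ by moves and no two nodes of the quotient of $\lambda/\mu$ share a row or a column.

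Consider such a pair. Its $j$ moves can be made in any order. Let $x$ be the largest of their positions. Beads above $x+p$ belong to rows in which $\lambda$ and $\mu$ agree. Deleting these rows does not change $\mathsf Z_{\mu\lambda}$, so we may assume there are none. Let $\mu^+$ be obtained from $\mu$ by the move at $x$, and $\lambda^+$ from $\lambda$ by the move at $x+p$. These two moves give nodes in the same row of the quotient of $\lambda^+/\mu$. So the $(\mu,\lambda^+)$ entry of $\mathsf Z\mathsf H_1=\mathsf H_1\mathsf Z$ reduces to
$$\mathsf Z_{\mu\lambda}\,(\mathsf H_1)_{\lambda\lambda^+}=(\mathsf H_1)_{\mu\mu^+}\,\mathsf Z_{\mu^+\lambda^+}.$$
The diagram $\lambda^+/\mu^+$ consists of $\lambda/\mu^+$ and a separate row of $p$ boxes, so $\nabla(\lambda^+/\mu^+)=\Sym^p\otimes\nabla(\lambda/\mu^+)$. Proposition \ref{prop:standard}(a) gives $(\mathsf S_j)_{\mu^+\lambda^+}=(\mathsf S_{j-1})_{\mu^+\lambda}$. The same identity holds for $\mathsf H_j$, as the move at $x+p$ comes last and has leg length zero. By induction $\mathsf Z_{\mu^+\lambda^+}=0$, and hence $\mathsf Z=0$.
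\end{proof}

\subsection{Truncated symmetric powers}
Let $\TS^*(V)$ be the quotient of $\Sym^*(V)$ by the ideal $J$ generated by the $p$th powers. Then $\TS^*(V\oplus W)\cong\TS^*(V)\otimes\TS^*(W)$. The functor $\TS^m$ is simple, with highest weight the partition $\tau_m$ of $m$ of the form $(p-1,\dots,p-1,b)$ with $0\le b<p-1$ \cite{Dot}.

If $\mu_1<p$, the abacus of $\mu$ has exactly $p-1$ empty positions below $p$, namely $j-\mu'_j$ for $1\le j<p$. Call them the \emph{gaps} of $\mu$. Say $\mu$ is \emph{narrow} if $\mu_1<p$ and the gaps lie on different runners. If $r$ is the runner without a gap, this means that $\mu$ has core $(r)$, that $\mu^{(r)}$ is empty, and that every other $\mu^{(c)}$ has at most one column. The next lemma is proved by the usual wall-crossing argument; compare the BGG resolutions of \cite{BNS}.

\begin{lem}\label{lem:trunc}
Let $\mu\vdash m$. Then $P(\TS^m,\mu)=0$ unless $\mu$ is narrow. If $\mu$ is narrow of weight $n$ then $P(\TS^m,\mu)=t^{\spin-n}$, where the moves from the core to $\mu$ are made at decreasing positions.
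\end{lem}
\begin{proof}
The partition $\tau_m$ is narrow, so the first claim follows from Proposition \ref{prop:standard}(d). For narrow $\mu$ put $\ell(\mu)=\sum\lfloor(g'-g)/p\rfloor$, summed over pairs of gaps $g<g'$.

We first check that $\ell(\mu)=\spin-n$. On the runner of a gap $g$ the moves are at the negative positions $x=g,g+p,\dots$. When the move at $x$ is made, the bead passes one bead on runner $r$. It passes a bead on the runner of another gap $g'$ exactly when $g'>x+p$. Summing over $x$ gives the formula.

It remains to prove $P(\TS^m,\mu)=t^{\ell(\mu)}$, which we do by induction on $\ell(\mu)$, for all $m$ at once. If $\ell(\mu)=0$ then $\mu=\tau_m$ and Proposition \ref{prop:standard}(d) applies. For any $\nu\vdash m-1$, Proposition \ref{prop:standard}(a) gives
\begin{equation}\label{eq:branch}
\Ext^*(\TS^m,\nabla(\nu)\otimes I)\cong\Ext^*(\TS^{m-1},\nabla(\nu)).
\end{equation}
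Here $\nabla(\nu)\otimes I$ is filtered by the Schur functors obtained by adding a box to $\nu$. Only narrow partitions contribute, and adding a box in one of the first $p-1$ columns lowers a gap by one. We use \eqref{eq:branch} in two ways.

(i) Suppose $\nu$ is narrow, with no gap on runner $r$. Exactly one addition is narrow, the one which lowers the gap congruent to $r+1$. So this operation preserves $P$, and it clearly preserves $\ell$.

(ii) Suppose $\mu$ is narrow and has gaps $g,g'$ with $g'-g=ap+1$ and $a\ge1$. Obtain $\nu$ by replacing the gap $g$ by $g+1$. Then $\nu$ is not narrow, so both sides of \eqref{eq:branch} vanish. The narrow additions to $\nu$ are $\mu$ and the partition $\mu^*\rhd\mu$ with gaps $g+1,g'-1$ in place of $g,g'$. Hence $P(\TS^m,\mu)=t\,P(\TS^m,\mu^*)$, while $\ell(\mu^*)=\ell(\mu)-1$.

Now let $\ell(\mu)>0$. Let $g_0$ be the least gap, write each gap as $g_0+b+ap$ with $0\le b<p$, and list the gaps by increasing $b$. Let $g'$ be the first with $a>0$ and let $g$ be its predecessor. Then $g'-g$ is $ap+1$ or $ap+2$. In the second case the runner between them has no gap, and (i) reduces us to the first case. Then (ii) completes the induction.
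\end{proof}

\section{The first nonzero cohomology group}\label{sec:first}
\subsection{A statistic on the $p$-quotient}
In this section $p$ is odd, $d=pw+r<p^2$ with $0\le r<p$, and $\lambda\vdash d$ has core $(r)$. Consider the alphabet
$$\mathcal A=\{2(p-1)m-1,\ 2(p-1)m\mid m\ge0\}=\{-1,\ 0,\ 2p-3,\ 2p-2,\ \dots\}.$$
A \emph{filling} $T$ assigns a letter to each node of the $p$-quotient of $\lambda$, subject to these rules:
\begin{itemize}
\item the letters weakly increase along rows and down columns;
\item no odd letter is repeated in a row, and no even letter in a column;
\item the letter $-1$ does not occur in $\lambda^{(r)}$.
\end{itemize}
Order the nodes by their letters. Break ties by increasing $x$ for an even letter and by decreasing $x$ for an odd letter. This is a standard ordering. Let $\spin(T)$ be its spin, and put
$$\deg T=\spin(T)+\sum_uT(u).$$

Let $T_\lambda$ be the filling which gives each node the least letter allowed by the letters to its left and above it. On the node $(i,j)$ of $\lambda^{(c)}$ it takes the value
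\begin{equation}\label{eq:greedy}
\min\big\{2(p-1)(i-1),\ \ 2(p-1)(j-1+\delta_{cr})-1\big\},
\end{equation}
where $\delta_{cr}$ is the Kronecker delta. We define
$$f(\lambda)=\deg T_\lambda.$$

\begin{lem}\label{lem:min}
Every filling $T$ satisfies $T(u)\ge T_\lambda(u)$ for all $u$. If $T\ne T_\lambda$ then $\deg T>f(\lambda)$.
\end{lem}
\begin{proof}
The least letter allowed at a node is a weakly increasing function of the letters to its left and above it. So the first claim follows by induction on the nodes.

Let $T\neq T_\lambda$. Choose a node at which they differ, but such that they agree at its left and upper neighbours. Replace its letter $a$ by the preceding letter $a'$ of $\mathcal A$. The result is again a filling, and it suffices to show that the degree has dropped. Only close pairs which contain the chosen node and have both letters in $\{a',a\}$ can change their order.

If $a'$ is odd then $a=a'+1$. A close pair $(u,v)$ with letters in $\{a',a\}$ is then an inversion exactly when $v$ has letter $a'$. So no inversion is lost. By Lemma \ref{lem:inv} the spin does not increase, and the degree drops by at least one.

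If $a'$ is even then $a=a'+2p-3$. There are only $w-1\le p-2$ other nodes, so the spin increases by at most $2p-4$. Again the degree drops by at least one.
\end{proof}

\subsection{A spectral sequence}
Let $Y_b$ be the functor $V\mapsto\HH_b(\sd,V^{\otimes d})$. For a letter $a\ge0$ let $F_a^{n}$ denote $(\Sym^n)^{(1)}$ if $a$ is even and $(\Lambda^n)^{(1)}$ if $a$ is odd. We use the spectral sequence of Doty, Erdmann and Nakano, together with the description of $Y_b$ by Dyer--Lashof operations due to Cohen, Hemmer and Nakano. No iterated operations occur, because $d<p^2$.

\begin{prop}\label{prop:ss}
\begin{itemize}
\item[]
\item[(a)] \cite{DEN}, \cite[\S2.1]{CHN} There is a first quadrant spectral sequence
$$E_2^{i,b}=\Ext^i(Y_b,\nabla(\lambda))\Rightarrow\HH^{i+b}(\sd,S^\lambda).$$
\item[(b)] \cite{CHN} The functor $Y_b$ is the direct sum of the functors $\Sym^m\otimes\bigotimes_{0<a\in\mathcal A}F_a^{n_a}$ with $m+p\sum n_a=d$ and $\sum an_a=b$.
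\end{itemize}
\end{prop}

The algebra $\Sym^*(V)$ is free over its subalgebra of $p$th powers. So the powers of the ideal $J$ give a decreasing filtration of $\Sym^m$ whose $j$th section is $\TS^{m-pj}\otimes F_0^j$. Thus $Y_b$ is filtered by the functors
$$L_{\mathbf n}=\TS^{\,r+pn_{-1}}\otimes\bigotimes_{a\ge0}F_a^{n_a},$$
each occurring once, where $\mathbf n=(n_a)_{a\in\mathcal A}$ satisfies $\sum n_a=w$ and $\sum_{a>0}an_a=b$.

\begin{lem}\label{lem:count}
With $\mathbf n$ and $b$ as above, $t^b\,P(L_{\mathbf n},\lambda)=\sum_Tt^{\deg T}$, summed over the fillings in which each letter $a$ occurs $n_a$ times.
\end{lem}
\begin{proof}
Apply \eqref{eq:product} repeatedly, taking the tensor factors in the order of the alphabet. All $n_a$ are less than $p$, so Lemma \ref{lem:trunc} and Proposition \ref{prop:strips} evaluate every term. A nonzero term is given by a chain of partitions which starts with a narrow one and ends with $\lambda$. In the step for the letter $a$ there are $n_a$ moves, at increasing positions if $a$ is even and at decreasing positions if $a$ is odd. By Section \ref{ss:abacus} these chains correspond to the fillings $T$ in the statement, and the term for $T$ is $t^{\spin(T)-n_{-1}}=t^{\deg T-b}$. The exponents have one parity by Lemma \ref{lem:inv}, so equality holds at each use of \eqref{eq:product}.
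\end{proof}

\subsection{}
It remains to see that the class belonging to $T_\lambda$ survives.

\begin{thm}\label{thm:first}
Let $p$ be odd, let $d<p^2$, and let $S^\lambda$ lie in the principal block of $k\sd$. Then
$$\HH^i(\sd,S^\lambda)=0\ \text{ for } i<f(\lambda),\qquad\HH^{f(\lambda)}(\sd,S^\lambda)\cong k.$$
For every $i$, the dimension of $\HH^i(\sd,S^\lambda)$ is at most the number of fillings of degree $i$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:count}, the dimension of the $E_2$ page in total degree $i$ is at most the number of fillings of degree $i$. This proves the last claim. Write $f=f(\lambda)$. By Lemma \ref{lem:min} the page is zero in total degree less than $f$ and has dimension at most one in total degree $f$. So we need only show that $\HH^f(\sd,S^\lambda)\ne0$.

Let $b_0$ be the sum of the positive letters of $T_\lambda$, let $j_0$ be its number of zeros, and put $i_0=f-b_0$. By the first part of Lemma \ref{lem:min}, the positive letters of any filling $T$ have sum at least $b_0$. Hence
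\begin{equation}\label{eq:rows}
E_2^{*,b}=0\quad\text{for } b<b_0.
\end{equation}
If the sum equals $b_0$, then $T$ is obtained from $T_\lambda$ by changing some letters $-1$ to $0$, so $T$ has at least $j_0$ zeros.

Let $Y=\Sym^m\otimes F$ be the summand of $Y_{b_0}$ determined by the positive letters of $T_\lambda$. Let $Y=Y^0\supseteq Y^1\supseteq\cdots$ be its filtration by the powers of $J$. By what we just observed and Lemma \ref{lem:count}, the sections $Y^j/Y^{j+1}$ with $j<j_0$ have no $\Ext$ groups into $\nabla(\lambda)$. So $\Ext^*(Y,\nabla(\lambda))\cong\Ext^*(Y^{j_0},\nabla(\lambda))$. Now consider the exact sequence
$$\Ext^{i_0-1}(Y^{j_0+1},\nabla(\lambda))\to\Ext^{i_0}(Y^{j_0}/Y^{j_0+1},\nabla(\lambda))\to\Ext^{i_0}(Y^{j_0},\nabla(\lambda)).$$
The left term is zero because no filling has degree $f-1$. The middle term is nonzero because of $T_\lambda$. Therefore $E_2^{i_0,b_0}\ne0$.

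The differentials leaving this position vanish by \eqref{eq:rows}. Those arriving at it start in total degree $f-1$, so they vanish too. Thus $E_\infty^{i_0,b_0}\ne0$.
\end{proof}

\begin{exm}\label{exm:f}
In each case below $r=0$ and $d<p^2$.
\begin{itemize}
\item[(a)] For $\lambda=(ap,p)$ the quotient consists of a row of $a$ nodes on runner $0$, filled with zeros, and one node on runner $p-1$, filled with $-1$. The spin is $2$, so $f(\lambda)=1$. This agrees with \cite[\S5.2]{Hem}.
\item[(b)] For $\lambda=(1^{pw})$ the quotient is a column on runner $1$, filled with the letter $-1$. So $f(\lambda)=(p-2)w$.
\item[(c)] For $\lambda=(p,1^p)$ the quotient is a column of two nodes on runner $0$, with letters $0$ and $2p-3$. The spin is $p-1$, so $f(\lambda)=3p-4$.
\item[(d)] Suppose $\lambda^{(0)}$ is an $m\times m$ square and the other components are empty. Then $d=pm^2$ and
$$f(\lambda)=4(p-1)\binom{m+1}3+(p-2)\binom m2 .$$
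\end{itemize}
\end{exm}

\begin{rem}\label{rem:fail}
Theorem \ref{thm:first} is false without a bound on $d$. For $\lambda=(p^2-1,p+1)$ the recipe gives $f(\lambda)=2$, whereas $\HH^0(\sd,S^\lambda)\neq0$ by James' theorem.
\end{rem}

\section{Open problems and future directions}
\subsection{}
For large $d$, Theorem \ref{thm:main} guarantees cohomology without locating it. Higher Frobenius twists then enter Proposition \ref{prop:ss}(b), and Remark \ref{rem:fail} shows that the cohomology can begin earlier than our formula predicts.

\begin{prob}
Find the least $i$ with $\HH^i(\sd,S^\lambda)\ne0$ when $d\ge p^2$.
\end{prob}

\subsection{}
We have found the exact rate of growth in general only for partitions which are not balanced. A conjecture of the University of Georgia VIGRE Algebra Group, recorded in \cite{Hem2}, predicts that $S^\lambda$ has complexity equal to its weight unless the diagram of $\lambda$ is built from $p\times p$ squares. For odd $p$, Remark \ref{rem:complexity} would confirm this prediction if the following question had a positive answer.

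\begin{prob}
Let $p$ be odd. Is every balanced partition built from $p\times p$ squares?
\end{prob}

For $p=2$ the answer is no, since $(3,3,2)$ is balanced.

\subsection{}
Our proof uses a lift of the module to the Hecke algebra, and it uses the irreducibility of $\chi^\lambda$ in Lemma \ref{lem:brauer}. Neither is available for a general simple module.

\begin{prob}
Does every simple module in the principal block of $k\sd$ have nonzero cohomology?
\end{prob}

\end{document}
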